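\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\uz}{\underline z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Exact formulas for multi-point passage probabilities and Green's functions of chordal Schramm-Loewner evolution (SLE)}
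\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\kappa\in(0,8)$ and every $n$, we give an exact formula for the probability that chordal SLE$_\kappa$ passes on prescribed sides of $n$ interior points. When $8/\kappa$ is an odd integer, the formula is a finite sum of Coulomb gas integrals. We show that the probability extends holomorphically, with polynomial growth, to the right half plane in the variable $(8-\kappa)^2/(8\kappa)$. For all $\kappa$ it is therefore the sum of an absolutely convergent Newton series built from those integrals. The $n$-point interior Green's function is obtained from the formula, up to normalization, by an explicit limit.
\end{abstract}
\tableofcontents

\section{Introduction}

Schramm \cite{S1} introduced SLE$_\kappa$ to describe the scaling limits of interfaces in critical planar lattice models. In this paper $\kappa\in(0,8)$, and $\gamma$ is a chordal SLE$_\kappa$ curve in the upper half plane $\HH$ from $0$ to $\infty$. The curve has dimension $d=1+\frac\kappa8$ (cf.\ \cite{Bf}), and almost surely misses any given point of $\HH$. Two families of correlation functions describe its position. Both are defined on the set $\Sigma_n$ of $n$-tuples $\uz=(z_1,\dots,z_n)$ of distinct points of $\HH$.

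The first is the Green's function
\begin{equation}\label{Green}
G(\uz)=\lim_{r_1,\dots,r_n\to0^+}\prod_{j=1}^n r_j^{d-2}\,\PP[\dist(z_j,\gamma)\le r_j,\ 1\le j\le n].
\end{equation}
Following \cite{LW}, the limit was shown to exist for $n\le2$ in \cite{LR}, and for all $n$ in \cite{RZ2}. Its analogue for boundary points was constructed by Lawler \cite{Law} for one point and for two points on the same side of $0$, and by Fakhry and Zhan \cite{FZ} in general. For general $n$ these papers give continuity and sharp bounds, but no exact formulas. For boundary points, formulas were predicted in \cite{JJK}. For interior points, the works above have one only when $n=1$, where $G(z)$ is a constant multiple of $(\Imm z)^{d-2}(\sin\arg z)^{8/\kappa-1}$.

The second family records the sides on which the curve passes. Let $\sigma(z)=1$ if $\gamma$ passes to the left of $z$, and $\sigma(z)=-1$ if it passes to the right. Put
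\[
U_\kappa(\uz)=\EE\Big[\prod_{j=1}^n\sigma(z_j)\Big],\qquad U_\kappa(\emptyset)=1 .
\]
These functions give all finite-dimensional distributions of $\sigma$, because for any signs $\epsilon_j$,
\[
\PP[\sigma(z_j)=\epsilon_j,\ 1\le j\le n]=2^{-n}\sum_{A\subset\{1,\dots,n\}}U_\kappa((z_j)_{j\in A})\prod_{j\in A}\epsilon_j .
\]

Schramm \cite{S2} computed $U_\kappa$ for $n=1$. For $n=2$ and $\kappa=8/3$, Simmons and Cardy \cite{SC} predicted a formula using twist operators (cf.\ \cite{GC}), and Beliaev and Johansson Viklund \cite{BJV} proved it. Alekseev \cite{Al} used conformal field theory to propose Coulomb gas integrals for more points, again at $\kappa=8/3$. He also proposed to obtain Green's functions by collapsing pairs of points. Exact two-point functions in the disk were recently obtained for conformal loop ensembles and loop models \cite{JSW,CJSW}. We have not found in the literature a proved formula for $U_\kappa$ with $n\ge3$ for any $\kappa$, or with $n=2$ and $\kappa\ne8/3$. We prove one here for all $n$ and all $\kappa\in(0,8)$.

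Its building blocks are the following integrals. Let $m\ge3$ be an odd integer, $N=m-2$ and $b=2/m$. Let $\Lambda$ be the normalized average over $[-1,1]^N$ with the Selberg weight
\begin{equation}\label{Selberg}
\prod_{a=1}^N(1-t_a^2)^{-Nb}\prod_{a<a'}|t_a-t_{a'}|^{2b}.
\end{equation}
For $m=3$ this is a probability measure. For $m\ge5$ it is defined by analytic continuation in $b$ with $N$ fixed, and its moments are explicit (Section \ref{sec-Selberg}). Suppose $z_j=x_j+iy_j$ with $x_1<\dots<x_n$. Let $P_j$ be the list consisting of the $N$ points $u_{j,a}=x_j+iy_jt_{j,a}$, each of charge $1$, and the two points $z_j,\bar z_j$, each of charge $-N/2$. Writing $e_p$ for the charge of $p$ and using principal branches, we define
\begin{equation}\label{Psi}
\Psi_m(\uz)=\Lambda^{\otimes n}\bigg[\prod_{j=1}^n\prod_{a=1}^N\frac{u_{j,a}}{|z_j|}\cdot\prod_{i<j}\ \prod_{p\in P_i,\ q\in P_j}(q-p)^{2be_pe_q}\bigg].
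\end{equation}
Finally, let
\[
\omega=\omega(\kappa)=\frac{(8-\kappa)^2}{8\kappa},\qquad \omega_k=\omega\Big(\frac8{2k+1}\Big)=\frac{4k^2}{2k+1},\quad k\ge1 .
\]

\begin{Theorem}\label{Main-thm}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] For odd $m\ge3$, $\Psi_m$ extends to a symmetric real-analytic function on $\Sigma_n$, and $U_{8/m}=\Psi_m$.
\item[(ii)] As a function of $\omega\in(0,\infty)$ with values in $C^\infty(\Sigma_n)$, $U_\kappa$ extends holomorphically to $\{\Ree\omega>0\}$. For every $\eps>0$, each $C^r$ norm of the extension on a compact subset of $\Sigma_n$ grows at most polynomially in $\{\Ree\omega\ge\eps\}$.
\item[(iii)] For every $\kappa\in(0,8)$ and $\uz\in\Sigma_n$,
\begin{equation}\label{Newton}
U_\kappa(\uz)=\sum_{k=1}^\infty\Bigg(\sum_{j=1}^k\frac{\Psi_{2j+1}(\uz)}{\prod_{l\le k,\,l\ne j}(\omega_j-\omega_l)}\Bigg)\prod_{l=1}^{k-1}(\omega-\omega_l).
\end{equation}
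For every $\eps>0$, the $k$-th term is $O(k^{-1-\omega/2+\eps})$, locally uniformly on $\Sigma_n$ together with all its derivatives.
\end{enumerate}
\end{Theorem}

Thus the passage probabilities for every $\kappa<8$ are explicit linear functionals of those for $\kappa=\frac83,\frac85,\frac87,\dots$. The theorem also determines the Green's functions. For $\eps>0$ let
\[
G_\eps(\uz)=\Big(\frac{\eps^{d-2}}2\Big)^n\sum_{A\subset\{1,\dots,n\}}(-1)^{|A|}\int_{[0,2\pi]^n}U_\kappa\big((z_j,z_j+\eps e^{i\phi_j})_{j\in A}\big)\prod_{j=1}^n\frac{d\phi_j}{2\pi},
\]
with $U_\kappa$ given by (\ref{Newton}).

\begin{Corollary}\label{Cor-Green}
For each $\kappa\in(0,8)$ there is $c\in(0,1]$ such that, for all $n$ and all $f\in C_c(\HH^n)$, $\int fG_\eps\to c^n\int fG$ as $\eps\to0^+$.
\end{Corollary}

The constant $c$ is fixed by the case $n=1$. Since $G$ is continuous on $\Sigma_n$, the corollary determines $G(\uz)/\prod_jG(z_j)$ with no unknown constant.

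We explain the strategy. For general $\kappa$, the Coulomb gas method \cite{DF,Dub} would need a negative number of screening charges as soon as there are two interior points. When $8/\kappa$ is odd, the two screening charges are commensurable and this obstruction disappears. At the same values the loop weight $-2\cos(4\pi/\kappa)$ vanishes, which suggests that the integral sees the curve alone. We verify this by a martingale argument. We then solve the differential equation for $U_\kappa$ at complex $\kappa$, where no diffusion is available. The main estimate is a weighted $L^p$ inequality, valid in a region of $\kappa$ that does not depend on $n$. Once polynomial growth is known, the values at the points $\omega_k$ determine the function.

Several tools are borrowed. Lemmas \ref{residue} and \ref{mass} adapt the screening operator calculus of \cite{Fel,FF}. The $L^p$ computation with a complex coefficient is of the type studied in \cite{CM}. The interpolation is classical \cite{No}. For multiple SLE partition functions, which have integral formulas for generic $\kappa$, real analyticity in $\kappa$ was proved in \cite{FLPW}.

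Some questions remain. We expect that the boundary and mixed Green's functions discussed in \cite{FZ} also arise from (\ref{Newton}), by letting points approach $\R$, but we do not prove this. It would also be of interest to carry out the limit in Corollary \ref{Cor-Green} in closed form, and to treat radial SLE.

Section \ref{Prel} collects notation and background. Section \ref{CG} proves part (i) of the theorem. Section \ref{Est} contains the estimates for complex $\kappa$. In Section \ref{Proof} we complete the proofs.

\section{Preliminaries}\label{Prel}

\subsection{Notation and Symbols}
We write $z_j=x_j+iy_j=|z_j|e^{i\theta_j}$ and $m=8/\kappa$. When $m$ is complex, we write $m=\mu+i\tau$ and always assume $\mu>1$. Then $|\kappa|\le8$ and $\Ree\kappa\ge8|m|^{-2}$. On $\Sigma_n\subset\R^{2n}$ define
\[
X=\sum_j\pa_{x_j},\qquad Y=\sum_j\Big(\frac2{z_j}\pa_{z_j}+\frac2{\bar z_j}\pa_{\bar z_j}\Big),\qquad L=\frac\kappa2X^2+Y .
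\]
The vector fields $X$ and $Y$ are real. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants. Whenever $m$ is complex, these constants do not depend on $m$.

\subsection{Chordal SLE}
Let $H_t$ be the unbounded component of $\HH\sem\gamma[0,t]$, let $Z_t:H_t\to\HH$ be the centered Loewner map, and let $(\F_t)$ be the filtration of $\gamma$. We have $dZ_t(z)=2\,dt/Z_t(z)-\sqrt\kappa\,dB_t$. So, until one of the points is swallowed, $Z_t(\uz)$ is a diffusion on $\Sigma_n$ with generator $L$. If $\kappa\le4$, no point is swallowed. The curve is transient (cf.\ \cite{RS}).

The side $\sigma(z)$ is defined by the winding of $\gamma$ around $z$, and is locally constant off $\gamma$. By \cite{S2}, $\cos\arg Z_t(z)\to\sigma(z)$ almost surely as $t$ increases to the (possibly infinite) swallowing time of $z$, and
\[
S(z):=\EE[\sigma(z)]=2c_m\int_{\arg z}^{\pi/2}\sin^{m-2}\phi\,d\phi,\qquad c_m=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m-1)/2)} .
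\]
This formula defines $S$ for complex $m$, and $LS=0$ by analytic continuation. We have $XS=2c_m(\Imm z)^{m-1}|z|^{-m}$, and $|c_m|\lesssim|m|^{1/2}$ by Stirling's formula. Hence
\begin{equation}\label{S-bound}
|z|\,|XS(z)|+|z|^2|X^2S(z)|\lesssim|m|^{3/2}(\sin\arg z)^{\mu-1}.
\end{equation}

For real $\kappa$, the one-point estimate (cf.\ \cite{LR}) states that $\PP[\dist(z,\gamma)\le r]\asymp r^{2-d}G(z)$ for $r\le\Imm z/2$. It implies
\begin{equation}\label{cont}
\PP[\sigma(z)\ne\sigma(z')]\lesssim(|z-z'|/\Imm z)^{2-d}.
\end{equation}
In particular $U_\kappa$ is continuous.

\begin{Lemma}\label{weak}
For $\kappa\in(0,8)$, $LU_\kappa=0$ in the sense of distributions.
\end{Lemma}
\begin{proof}
By the domain Markov property, $U_\kappa(Z_t(\uz))$ is a martingale up to the exit from any compact subset of $\Sigma_n$. Let $\varphi\in C_c^\infty(\Sigma_n)$. Let $\mathsf P_t$ be the semigroup of a diffusion on $\R^{2n}$ whose coefficients are smooth, compactly supported, and equal to those of $L$ near the support of $\varphi$. Extend $U_\kappa$ by zero. Then $\mathsf P_tU_\kappa-U_\kappa=o(t)$ uniformly on that support. So $\int U_\kappa L^*\varphi=\lim_{t\to0}t^{-1}\int(\mathsf P_tU_\kappa-U_\kappa)\varphi=0$.
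\end{proof}

\subsection{Selberg Averages}\label{sec-Selberg}
Fix $N\ge1$. For $0<b<1/N$, let $\Lambda_b$ be the probability measure on $[-1,1]^N$ with density proportional to (\ref{Selberg}).

\begin{Proposition}\label{Lambda}
$\Lambda_b$ extends to a family of symmetric distributions supported in $[-1,1]^N$, holomorphic in $b$ near the interval $(0,\frac2{N+1})$.
\end{Proposition}
\begin{proof}
Products of complex powers of polynomials, restricted to the cube, continue meromorphically as distributions \cite{At,BG}. So $\Lambda_b$ is meromorphic in $b\in\C$. Kadell's integral \cite{Ka} for the Jack polynomial $P_\lambda$ with parameter $1/b$ reads
\[
\Lambda_b\Big[P_\lambda\Big(\frac{1+t_1}2,\dots,\frac{1+t_N}2\Big)\Big]=P_\lambda(1,\dots,1)\prod_{a=1}^N\frac{(1-ab)_{\lambda_a}}{(2-(a+1)b)_{\lambda_a}},
\]
where $(\cdot)_k$ is the rising factorial. For $b>0$ the $P_\lambda$ have no poles and form a basis of the symmetric polynomials. The right side has no pole for $0<b<\frac2{N+1}$. Thus any polar coefficient of $\Lambda_b$ in this interval is a compactly supported symmetric distribution that kills all polynomials. It is therefore zero.
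\end{proof}

The value $b=2/(N+2)$ lies in this interval, which defines the $\Lambda$ in (\ref{Psi}).

\subsection{Hypoellipticity}

\begin{Proposition}\label{hypo}
Let $O'\Subset O\Subset\Sigma_n$ be open and $r\ge0$. There is $C$ such that the following holds for all $m$ with $\mu>1$. If $u\in L^2(O)$ and $Lu=0$, then $u$ is smooth, and $\|u\|_{C^r(O')}\le C|m|^C\|u\|_{L^2(O)}$.
\end{Proposition}
\begin{proof}
The iterated brackets of $X$ with $Y$ are nonzero multiples of $\sum_j(z_j^{-k}\pa_{z_j}+\bar z_j^{-k}\pa_{\bar z_j})$, $k\ge2$. The $2n$ numbers $z_j,\bar z_j$ are distinct and nonzero, so these fields span the tangent space by the Vandermonde determinant. H\"ormander's basic inequality \cite[(3.4)]{Ho} involves only $X$ and $Y$. It gives $\eta>0$ such that, for $v\in C_c^\infty(O)$ with $Yv=Xf_1+g_1$,
\begin{equation}\label{Horm}
\|v\|_{H^\eta}\lesssim\|v\|_2+\|Xv\|_2+\|f_1\|_2+\|g_1\|_2 .
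\end{equation}

Suppose $u$ has $H^s$ norm $M$ near the support of a cutoff function $\chi$. Let $T=\chi(1-\Delta)^{s/2}J\chi$, where $J$ is a mollifier, and let $v=Tu$. We have $[X^2,T]=2X[X,T]-[X,[X,T]]$. The operators $T$, $[X,T]$, $[X,[X,T]]$ and $[Y,T]$ have order $s$, uniformly in the scale of $J$. Hence $Lv=Xf+g$, and $v,f,g$ have $L^2$ norms $\lesssim M$.

Multiplying by $\bar v$, integrating and taking real parts gives $\Ree\kappa\,\|Xv\|_2^2\lesssim M^2+M\|Xv\|_2$. So $\|Xv\|_2\lesssim|m|^2M$. Since $Yv=X(f-\frac\kappa2Xv)+g$, (\ref{Horm}) gives $\|v\|_{H^\eta}\lesssim|m|^2M$. Removing $J$, we gain $\eta$ derivatives on a smaller set at the cost of a factor $C|m|^2$. Finitely many such steps and the Sobolev embedding finish the proof.
\end{proof}

\section{Coulomb Gas Integrals}\label{CG}

In this section $m\ge3$ is odd and $N=m-2$. The parameter $b$ ranges over $(0,\frac2{N+1})$ until we set $b=2/m$. By Proposition \ref{Lambda}, an identity that is analytic in $b$ need only be checked for small $b>0$, where all integrals converge absolutely.

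We first allow curved contours. An \emph{arc} for $z_j$ is a curve $C_j$ from $\bar z_j$ to $z_j$ of the form
\[
t\mapsto x_j+iy_j\zeta_j(t),\qquad \zeta_j(t)=t-i\xi_j(t),\qquad -1\le t\le1,
\]
where $\xi_j$ is smooth and real with $\xi_j(\pm1)=0$. Every $\uz\in\Sigma_n$ has a system of disjoint arcs that avoid $0$. For example, use the parabolas $\Ree w+\lambda(\Imm w)^2=\text{const}$ with a generic $\lambda$.

Given disjoint arcs, put $u_{j,a}=x_j+iy_j\zeta_j(t_{j,a})$ and define $P_j$ as before. Each $P_j$ has total charge zero. So $E_j(w)=\prod_{p\in P_j}(w-p)^{2be_p}$ has a branch on $\C\sem C_j$ with $E_j(\infty)=1$. We define $I_{ij}=\prod_{p\in P_i,q\in P_j}(q-p)^{2be_pe_q}$ by
\begin{equation}\label{Iij}
\log I_{ij}=\sum_{q\in P_j}e_q\log E_i(q)=\frac b2\sum_{a,a'}\sum_{p=z_i,\bar z_i}\sum_{q=z_j,\bar z_j}\int_p^{u_{i,a}}\!\!\int_q^{u_{j,a'}}\frac{dw'\,dw}{(w-w')^2},
\end{equation}
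where the integrals run along the arcs. Let
\[
J_j=\prod_a\zeta_j'(t_{j,a})\Big(\frac{1-\zeta_j(t_{j,a})^2}{1-t_{j,a}^2}\Big)^{-Nb}\prod_{a<a'}\Big(\frac{\zeta_j(t_{j,a})-\zeta_j(t_{j,a'})}{t_{j,a}-t_{j,a'}}\Big)^{2b}.
\]
Difference quotients of $\zeta_j$ have real part $1$, so $J_j$ is smooth with principal branches. Let $\T$ be a holomorphic function of the positions of all charges, defined near the arcs and symmetric in $u_{j,1},\dots,u_{j,N}$ for each $j$. We set
\[
\langle\T\rangle=\Lambda_b^{\otimes n}\Big[\T\prod_jJ_j\prod_{i<j}I_{ij}\Big].
\]
For vertical arcs and $b=2/m$, formula (\ref{Psi}) says that $\Psi_m=\langle\prod_{j,a}u_{j,a}/|z_j|\rangle$. For small $b$, a change of variables gives
\begin{equation}\label{contour}
\langle\T\rangle=\text{const}\cdot\prod_jy_j^{2h}\int\T\prod_{\{p,q\}}(p-q)^{2be_pe_q}\prod_{j,a}du_{j,a},\qquad h=\frac N4(mb-2).
\end{equation}
Here the product is over all pairs of charges, and the $u_{j,a}$ are ordered along $C_j$. Note that $h=0$ when $b=2/m$.

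\begin{Lemma}\label{residue}
Let $n=1$. Let $g$ be holomorphic in a simply connected neighborhood of $C_1$, and let $\Gamma$ be a loop around $C_1$ in this neighborhood. Then
\[
\oint_\Gamma g(w)\Big\langle E_1(w)\prod_ag(u_{1,a})\Big\rangle\,dw=0 .
\]
\end{Lemma}
\begin{proof}
Take $b$ small and shrink $\Gamma$ to the two sides of $C_1$. Suppose exactly $k$ of the $u_{1,a}$ precede $w$ on the arc. On the two sides, the integrand equals $e^{\pm i\pi b(N-2k)}$ times one fixed symmetric function of the $N+1$ variables $w,u_{1,1},\dots,u_{1,N}$. The integral of this function over ordered variables does not depend on $k$. So the total is a multiple of $\sum_{k=0}^N\sin(\pi b(N-2k))=0$.
\end{proof}

\begin{Lemma}\label{arcs}
The value of $\langle\T\rangle$ is unchanged by small deformations of the arcs. If $\T=\prod_{j,a}g(u_{j,a})$ with $g$ entire, then it does not depend on the arcs at all.
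\end{Lemma}
\begin{proof}
Take $b$ small. Let $C_j'$ be an arc for $z_j$ that lies to the right of $C_j$ and is disjoint from the other arcs. Each other arc lies either inside or outside the region between $C_j$ and $C_j'$.

For $0\le k\le N$, consider (\ref{contour}) with the ordering in $P_j$ dropped, with $u_{j,a}$ integrated over $C_j$ for $a\le k$ and over $C_j'$ for $a>k$. Use the principal branch of $(u_{j,a'}-u_{j,a})^{2b}$ for $a<a'$; this difference is never a negative real number. For $k=N$ and $k=0$ we get the ordered integrals for $C_j$ and $C_j'$, multiplied by the same sum of $N!$ phases. This sum is nonzero for small $b$.

By Cauchy's theorem, the integrals for $k$ and $k-1$ differ by integrals of $u_{j,k}$ along loops around the enclosed arcs $C_i$. For a small deformation there are no enclosed arcs. Comparing two nearby arcs with a third one slightly to their right gives the first statement.

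Now let $\T$ be of product form. Fix all variables except $u_{j,k}$ and the $u_{i,a}$. Near $C_i$, each of these $N+1$ variables carries the same holomorphic factor $g(w)\prod_q(w-q)^{2be_q}$, where $q$ runs over the charges outside $P_i$ other than $u_{j,k}$. So the loop integral vanishes by Lemma \ref{residue}, and $C_j$ may be replaced by $C_j'$.

It remains to compare two arbitrary systems. By continuity in $\uz$ and relabeling, we may assume $y_1<\dots<y_n$. Choose $1\ll R_1\ll\dots\ll R_n$. The moves above, made in the order $j=n,\dots,1$, turn either system into the one with $\xi_j(t)=R_j(1-t^2)$.
\end{proof}

From now on $b=2/m$ unless stated otherwise. By Lemma \ref{arcs}, $\Psi_m$ and $\Phi_n:=\langle1\rangle$ are symmetric real-analytic functions on all of $\Sigma_n$.

Let $V$ be holomorphic near the arcs, with $V(\bar w)=\overline{V(w)}$. It acts on functions of $\uz$ as $\sum_j(V(z_j)\pa_{z_j}+V(\bar z_j)\pa_{\bar z_j})$, and on $\T$ as $\sum_pV(p)\pa_p$. Put
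\[
R_V=b\sum_{p,q}e_pe_q\frac{V(p)-V(q)}{p-q}+(1-b)\sum_pe_pV'(p),
\]
where the quotient means $V'(p)$ when $q=p$.

\begin{Lemma}\label{Ward}
We have $V\langle\T\rangle=\langle V\T+R_V\T\rangle$. In particular, $L\Psi_m=0$ for $\kappa=8/m$.
\end{Lemma}
\begin{proof}
Take $b$ small. Move the points and the arcs by the flow of $V$, change variables in (\ref{contour}), and differentiate at time $0$. The integrand and the Jacobian produce $V\T$ and the factor
\[
\sum_{\{p,q\}}2be_pe_q\frac{V(p)-V(q)}{p-q}+\sum_{j,a}V'(u_{j,a}).
\]
The quantity $be^2+(1-b)e$ equals $1$ for $e=1$ and equals $h$ for $e=-N/2$. So this factor is $R_V-h\sum_j(V'(z_j)+V'(\bar z_j))$. The derivative of $\prod y_j^{2h}$ is also a multiple of $h$. Continuing to $b=2/m$ gives the identity.

For real $x$, let $\T_x=\prod_p(p-x)^{e_p}=\prod_{j,a}(u_{j,a}-x)/|z_j-x|$. Then $\langle\T_x\rangle=\Psi_m(z_1-x,\dots,z_n-x)$. Use arcs that avoid $0$, take $V(w)=2/w$, and write $s_k=\sum_pe_pp^{-k}$. At $x=0$,
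\[
V\T_x=2s_2\T_x,\qquad R_V=-2bs_1^2-2(1-b)s_2,\qquad \pa_x^2\T_x=(s_1^2-s_2)\T_x .
\]
So $Y\Psi_m=-2bX^2\Psi_m$, and $2b=\kappa/2$.
\end{proof}

The next lemma is the analytic form of the statement that closed loops do not contribute.

\begin{Lemma}\label{mass}
$\Phi_n\equiv1$ for all $n$.
\end{Lemma}
\begin{proof}
We use induction; clearly $\Phi_1=1$. Fix $z_1,\dots,z_{n-1}$ with arcs that avoid $0$, and denote their average by $\langle\cdot\rangle'$. By analyticity and translation invariance, it suffices to consider $z_n=i\eps$ with $\eps$ small and a vertical arc. Let $s_k=\sum e_pp^{-k}$, summed over $P_1,\dots,P_{n-1}$. Then
\[
\prod_{i<n}I_{in}=\exp\Big(-2b\sum_{k\ge1}\frac{s_k}k\sum_{q\in P_n}e_qq^k\Big).
\]
Averaging over $P_n$ and expanding in $\eps$ gives $\sum_{k\ge0}\eps^kv_k(s_1,s_2,\dots)$, with $v_0=1$. Here $v_k$ belongs to the space $\mathcal P_k$ of polynomials that are homogeneous of degree $k$ when $\deg s_j=j$. Its coefficients are analytic in $b$. We have $\Phi_n=\sum_k\eps^k\langle v_k\rangle'$, so we must show that $\langle v_k\rangle'=0$ for $k\ge1$.

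\emph{Step 1.} Let $b$ vary and regard the $s_j$ as free variables. For a polynomial $v$ put
\[
g(w)=\exp\Big(-2b\sum_j\frac{s_jw^j}j\Big),\qquad \varphi_v(w)=g(w)\,v(s_1+w^{-1},s_2+w^{-2},\dots),
\]
and $Qv=\Res_{w=0}\varphi_v$. Apply Lemma \ref{residue} to $P_n$ and this $g$, with finitely many $s_j$ nonzero. Multiplication by $E_n(w)$ replaces $s_j$ by $s_j+w^{-j}$ in the exponential above. Comparing powers of $\eps$ gives $Qv_k=0$.

\emph{Step 2.} Let $\pi(k)$ be the number of partitions of $k$ with no part equal to $1$. In the variables $\hat s_j=bs_j$, the operator $Q/b$ on $\mathcal P_k$ is polynomial in $b$. At $b=0$ it is a vector field in which $\pa/\pa\hat s_1$ has coefficient $1$. Such a field kills no nonzero multiple of $\hat s_1$, as one sees from the lowest power of $\hat s_1$. So its kernel has dimension at most $\pi(k)$. Hence the kernel of $Q$ on $\mathcal P_k$ has dimension at most $\pi(k)$ for all but finitely many $b$.

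\emph{Step 3.} For $k\ge2$ define
\[
D_k=b\sum_{i=1}^{k-1}s_is_{k-i}+(k-1)(1-b)s_k+\sum_{j\ge1}js_{j+k}\frac\pa{\pa s_j}.
\]
The substitution $s_j\to s_j+w^{-j}$ turns $D_k$ into
\[
D_k+2b\sum_{i<k}s_iw^{i-k}+(k-1)w^{-k}-w^{1-k}\pa_w .
\]
Conjugation by $g(w)$ adds $2b\sum_{j\ge1}(s_{j+k}w^j-s_jw^{j-k})$. Therefore
\[
\varphi_{D_kv}=(D_k-2bs_k)\varphi_v-\pa_w(w^{1-k}\varphi_v),
\]
and $D_k$ preserves the kernel of $Q$. Since $Q1=0$, this kernel contains the $\pi(k)$ polynomials
\begin{equation}\label{desc}
D_{k_1}\cdots D_{k_r}1,\qquad k_1\ge\dots\ge k_r\ge2,\quad k_1+\dots+k_r=k .
\end{equation}
They are linearly independent for every $b>0$. Indeed, their parts of highest ordinary degree are distinct monomials in the quadratics $b\sum_{i<l}s_is_{l-i}$, $l\ge2$. These quadratics are algebraically independent, because the $l$-th is the first that contains $s_{l-1}$.

By Steps 1 and 2, $v_k$ is in the span of (\ref{desc}) for all but finitely many $b$. By continuity and linear independence, this also holds at $b=2/m$.

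\emph{Step 4.} Let $b=2/m$ and $V_k(w)=-w^{1-k}$. Then $V_ks_j=js_{j+k}$, and $R_{V_k}$ is the multiplication part of $D_k$. So Lemma \ref{Ward} gives $\langle D_kv\rangle'=V_k\langle v\rangle'$. The average of (\ref{desc}) is thus $V_{k_1}\cdots V_{k_r}\Phi_{n-1}$. This vanishes for $k\ge1$, because $\Phi_{n-1}$ is constant.
\end{proof}

\begin{Lemma}\label{bounded}
Let $\Sigma_n^\rho$ be the set of $\uz$ whose points are at mutual hyperbolic distances at least $\rho>0$. Then $\Psi_m$ is bounded on $\Sigma_n^\rho$. Along any sequence in $\Sigma_n^\rho$ with $\cos\theta_j\to\epsilon_j\in\{\pm1\}$ for all $j$, we have $\Psi_m\to\prod_j\epsilon_j$.
\end{Lemma}
\begin{proof}
We show that every sequence in $\Sigma_n^\rho$ has a subsequence along which arcs can be chosen so that $\xi_j$, $J_j$ and $I_{ij}$ are bounded in every $C^r$ norm in the variables $t$.

Pass to a subsequence along which all $(z_i-x_j)/y_j$ converge in $\overline\HH\cup\{\infty\}$ and the order of the $y_j$ is constant. Call $i$ and $j$ equivalent if this limit is in $\HH$, that is, if their hyperbolic distance stays bounded. For each class, use the coordinate $w=(z-x_j)/y_j$ of one member. In this coordinate the points of the class converge to distinct points of $\HH$, and all other points converge to $\R\cup\{\infty\}$. Choose $\lambda$ so that the parabolas $\Ree w+\lambda(\Imm w)^2=\text{const}$ through the limit points of the class are distinct and miss the real limit points. Take the arcs of the class along parabolas with this $\lambda$.

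The $\xi_j$, the $J_j$, and the $I_{ij}$ within a class then converge smoothly. Suppose $i$ and $j$ are inequivalent and $y_i\le y_j$. In the coordinate of the class of $j$, the arc $C_i$ either shrinks to a real point off the limit of $C_j$, or tends to $\infty$ with bounded size. So the arcs are eventually disjoint, and $I_{ij}\to1$ smoothly by (\ref{Iij}). This proves the claim.

Now $u_{j,a}/|z_j|=\cos\theta_j+i\zeta_j(t_{j,a})\sin\theta_j$ is bounded in $C^r$, and $\Lambda$ has finite order. So $\Psi_m$ is bounded along the subsequence. If $\cos\theta_j\to\epsilon_j$, then $u_{j,a}/|z_j|\to\epsilon_j$ in $C^r$, and $\Psi_m-\Phi_n\prod_j\epsilon_j^N\to0$. Since $N$ is odd, Lemma \ref{mass} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main-thm} (i)]
Let $\kappa=8/m<4$. Since $H_t\subset\HH$, hyperbolic distances between the points $Z_t(z_j)$ are at least their initial values. By Lemmas \ref{Ward} and \ref{bounded}, $\Psi_m(Z_t(\uz))$ is a bounded martingale on $[0,\infty)$, and it converges to $\prod_j\sigma(z_j)$. Taking expectations gives $\Psi_m=U_\kappa$.
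\end{proof}

\section{Main Estimates}\label{Est}

We now solve $-Lv=Xf+g$ for complex $\kappa$. Fix $n\ge1$, $p\ge2$ and $0<K<4$, and let $m$ range over
\[
\mathcal D_{p,K}=\Big\{\mu+i\tau:\ \mu>0,\ \ (p-1)\mu^2-\frac{(p-2)^2}4\tau^2>\frac{4p\mu}K\Big\}.
\]
This is a convex open set that contains all large real numbers. On it $\mu>p/(p-1)$, and hence $p(\mu-1)>p/(p-1)$. Fix $K'\in(K,4)$, and then $\delta>0$ so small that
\[
\delta<1/(p-1),\qquad n\delta\le1,\qquad (1+n\delta)K'\le4 .
\]
Constants in this section depend only on $n,p,K,K',\delta$.

For $1\le k\le n$, define on $\Sigma_k$
\[
W=\sum_{j=1}^k|z_j|^{-2},\qquad h_k(W)=W^{-k\delta/2}(W+W^{-1})^{-\delta/4},\qquad w=\frac{h_k(W)}W\prod_{j=1}^ky_j^{-2-\delta}.
\]
Let $\nu_k$ be the measure with Lebesgue density $Ww$, and let $\nu_0$ be a unit mass. We write $\|\cdot\|$ for the norm of $L^p(\nu_k)$.

The weight changes under $X$ only through the single quantity $W$. This is why the next inequality holds with a threshold for $K'$ that does not depend on the number of points.

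\begin{Lemma}\label{weight}
Let $\beta=X\log w$. Then $|\beta|\le4W^{1/2}$ and
\[
\frac{\dv(wY)}w-\frac{K'}4\beta^2\ge2\delta W .
\]
\end{Lemma}
\begin{proof}
Let $\pi_j=|z_j|^{-2}/W$, so that $\sum\pi_j=1$. Let
\[
\rho=-\frac{d\log(h_k(W)/W)}{d\log W}\in[1,1+n\delta].
\]
We have $\dv Y=-4\sum_j|z_j|^{-2}\cos2\theta_j$ and
\[
Y\log y_j=-\frac2{|z_j|^2},\qquad Y\log|z_j|=\frac{2\cos2\theta_j}{|z_j|^2},\qquad X\log|z_j|=\frac{\cos\theta_j}{|z_j|}.
\]
It follows that
\[
\frac{\dv(wY)}w=\sum_j\frac{2\delta+8\sin^2\theta_j+4\rho\pi_j\cos2\theta_j}{|z_j|^2},\qquad \beta=2\rho\sum_j\frac{\pi_j\cos\theta_j}{|z_j|}.
\]
By Jensen's inequality, $\beta^2\le4\rho^2\sum_j\pi_j|z_j|^{-2}\cos^2\theta_j$. So the left side of the claimed inequality is at least
\[
2\delta W+\sum_j\frac{(8-4\rho\pi_j)\sin^2\theta_j+\rho\pi_j(4-K'\rho)\cos^2\theta_j}{|z_j|^2}.
\]
All terms are nonnegative, since $\rho\le2$ and $K'\rho\le4$.
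\end{proof}

\begin{Lemma}\label{integrate}
For $1\le k\le n$ and measurable $\varphi\ge0$ on $\Sigma_{k-1}$,
\[
\int\varphi(z_1,\dots,z_{k-1})(\sin\theta_k)^{p/(p-1)}\,d\nu_k\lesssim\int\varphi\,d\nu_{k-1}.
\]
\end{Lemma}
\begin{proof}
Use polar coordinates $z_k=re^{i\theta}$. The angular integral converges because $p/(p-1)>1+\delta$. Let $W'=W-r^{-2}$. The radial integral is $\int_0^\infty h_k(W'+r^{-2})r^{-\delta-1}dr$. For $k=1$ it equals $\int_0^\infty(r^2+r^{-2})^{-\delta/4}r^{-1}dr<\infty$. For $k\ge2$, put $r^{-2}=tW'$. Since $h_k((1+t)W')\le(1+t)^{-k\delta/2+\delta/4}h_k(W')$, the integral is at most
\[
(W')^{\delta/2}h_k(W')\int_0^\infty(1+t)^{-k\delta/2+\delta/4}t^{\delta/2-1}dt\lesssim h_{k-1}(W').\qedhere
\]
\end{proof}

\begin{Lemma}\label{apriori}
Let $O\Subset\Sigma_k$ be a smooth open set, and let $\eps\ge0$ satisfy $\eps|\Delta w|\le\delta Ww$ on $O$. Suppose $v,f,g$ are smooth on $\overline O$, $v=0$ on $\pa O$, and $-(L+\eps\Delta)v=Xf+g$. Then for $m\in\mathcal D_{p,K}$, with norms taken over $O$,
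\begin{equation}\label{main-est}
\|v\|\lesssim|m|\,\|W^{-1/2}f\|+\|W^{-1}g\| .
\end{equation}
\end{Lemma}
\begin{proof}
Write $\kappa=\kappa_1+i\kappa_2$. Where $v\ne0$, write $\bar vXv/|v|=A+iB$ with $A,B$ real. Multiply the equation by $\bar v|v|^{p-2}w$, integrate by parts and take real parts. The contribution of $-Lv$ is
\begin{equation}\label{form}
\int|v|^{p-2}\Big(\frac12q(A,B)+\frac12(\kappa_1A-\kappa_2B)\,\beta|v|+\frac{\dv(wY)}{pw}|v|^2\Big)w,
\end{equation}
where $q(A,B)=(p-1)\kappa_1A^2-(p-2)\kappa_2AB+\kappa_1B^2$.

Let $M$ be the symmetric matrix of $q$. Since $\kappa=8\bar m/|m|^2$ and $m\in\mathcal D_{p,K}$,
\[
\operatorname{tr}M=\frac{8p\mu}{|m|^2},\qquad \det M=\frac{64}{|m|^4}\Big((p-1)\mu^2-\frac{(p-2)^2}4\tau^2\Big)>\frac{256p\mu}{K|m|^4}.
\]
So the eigenvalues of $M$ are at least $\det M/\operatorname{tr}M\ge8|m|^{-2}$. For $\ell=(\kappa_1,-\kappa_2)$ we compute
\[
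\ell M^{-1}\ell^{\mathsf T}=\frac{\kappa_1|\kappa|^2}{\det M}<\frac{2K}p .
\]
Completing the square therefore gives
\[
\frac K{2K'}q(A,B)+\frac12(\kappa_1A-\kappa_2B)\,\beta|v|\ge-\frac{K'}{4p}\beta^2|v|^2 .
\]
By Lemma \ref{weight}, (\ref{form}) is at least
\[
\frac{4(1-K/K')}{|m|^2}\int|v|^{p-2}|Xv|^2w+\frac{2\delta}p\|v\|^p .
\]
The contribution of $-\eps\Delta v$ is at least $-\frac\eps p\int|v|^p\Delta w\ge-\frac\delta p\|v\|^p$. The contribution of $Xf+g$ is at most
\[
\int\Big((p-1)|f||v|^{p-2}|Xv|+(|\beta f|+|g|)|v|^{p-1}\Big)w .
\]
We absorb the term with $Xv$ by Young's inequality, and then apply H\"older's inequality and $|\beta|\le4W^{1/2}$. This yields
\[
\|v\|^p\lesssim|m|^2\|W^{-1/2}f\|^2\|v\|^{p-2}+\big(\|W^{-1/2}f\|+\|W^{-1}g\|\big)\|v\|^{p-1},
\]
which implies (\ref{main-est}).
\end{proof}

\begin{Proposition}\label{solve}
Let $f,g\in C^\infty(\Sigma_k)$ depend holomorphically on $m\in\mathcal D_{p,K}$, with $\|W^{-1/2}f\|$ and $\|W^{-1}g\|$ locally bounded in $m$. Then for each $m$ the equation $-Lv=Xf+g$ has exactly one distributional solution in $L^p(\nu_k)$. It is holomorphic in $m$ and satisfies (\ref{main-est}).
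\end{Proposition}
\begin{proof}
\emph{Uniqueness.} Suppose $Lv=0$ and $\|v\|<\infty$. By Proposition \ref{hypo}, $v$ is smooth. Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Let $\chi_R$ be the product of the functions $\chi(R^{-1}\log\varphi)$, where $\varphi$ runs over all $y_j$, $|z_j|$ and $|z_i-z_j|$. Then $\chi_R\in C_c^\infty(\Sigma_k)$.

We have $X\log|z_i-z_j|=0$ and $Y\log|z_i-z_j|=-2\Ree(z_iz_j)^{-1}$. With the formulas in the proof of Lemma \ref{weight}, this gives, for $R\ge1$,
\[
|X\chi_R|\lesssim W^{1/2}/R,\qquad |X^2\chi_R|+|Y\chi_R|\lesssim W/R .
\]
Now $L(\chi_Rv)=X(\kappa vX\chi_R)+v(Y\chi_R-\frac\kappa2X^2\chi_R)$. Lemma \ref{apriori} with $\eps=0$ gives $\|\chi_Rv\|\lesssim|m|\|v\|/R$. Letting $R\to\infty$, we get $v=0$.

\emph{Existence.} Exhaust $\Sigma_k$ by smooth open sets $O_l\Subset\Sigma_k$. Choose positive $\eps_l\to0$, independent of $m$, that satisfy the condition of Lemma \ref{apriori} on $O_l$. Since $\Ree\kappa>0$, the operator $-(L+\eps_l\Delta)$ is strongly elliptic. Its Dirichlet problem on $O_l$ is Fredholm of index zero, and smooth data give solutions that are smooth up to the boundary. By Lemma \ref{apriori} the kernel is trivial. So there is a unique solution $v_l$ with right side $Xf+g$. It is holomorphic in $m$ and satisfies (\ref{main-est}).

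Extend $v_l$ by zero. Every weak limit point in $L^p(\nu_k)$ solves $-Lv=Xf+g$ and satisfies (\ref{main-est}). By uniqueness, $v_l$ converges weakly for each $m$. The limit is holomorphic by Vitali's theorem.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\subsection{Analytic Continuation}

The function $U_\kappa$ does not lie in $L^p(\nu_n)$, so we work with centered moments. For $A\subset\{1,\dots,n\}$, let $U_A$ and $v_A$ be functions of $(z_j)_{j\in A}$, with $U_\emptyset=v_\emptyset=1$, related by
\begin{equation}\label{Uv}
U_A=\sum_{B\subset A}v_B\prod_{j\in A\sem B}S(z_j).
\end{equation}
If $\kappa$ is real and $U_A=U_\kappa((z_j)_{j\in A})$, then $v_A$ equals
\[
v_A^*:=\EE\Big[\prod_{j\in A}(\sigma(z_j)-S(z_j))\Big].
\]

Introduce commuting variables $t_j$ with $t_j^2=0$. Put $\mathbf U=\sum_AU_A\prod_{j\in A}t_j$, define $\mathbf v$ in the same way, and let $\mathbf S=\sum_jt_jS(z_j)$. Then (\ref{Uv}) says that $\mathbf v=e^{-\mathbf S}\mathbf U$. Since $L\mathbf S=0$,
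\[
L\mathbf v=e^{-\mathbf S}L\mathbf U-\kappa X\mathbf S\,X\mathbf v-\frac\kappa2(X\mathbf S)^2\mathbf v .
\]
Let $a_j=XS(z_j)$. We see that $LU_B=0$ for all $B\subset A$ if and only if, for all nonempty $B\subset A$,
\begin{equation}\label{system}
-Lv_B=Xf_B+g_B,
\end{equation}
where
\[
f_B=\kappa\sum_{j\in B}a_jv_{B\sem\{j\}},\qquad g_B=\kappa\sum_{\{i,j\}\subset B}a_ia_jv_{B\sem\{i,j\}}-\kappa\sum_{j\in B}(Xa_j)v_{B\sem\{j\}} .
\]

\begin{proof}[Proof of Theorem \ref{Main-thm} (ii)]
\emph{Step 1: construction.} Fix $p$ and $K$. By induction on $|A|$, we construct solutions $v_A$ of (\ref{system}) for $m\in\mathcal D_{p,K}$. They will be holomorphic with values in $C^\infty$, and will satisfy $\|v_A\|\lesssim|m|^C$ in $L^p(\nu_{|A|})$.

Suppose this is done for the proper subsets of $A$. By (\ref{S-bound}), both $W^{-1/2}|a_j|$ and $W^{-1}|Xa_j|$ are $\lesssim|m|^{3/2}(\sin\theta_j)^{\mu-1}$. Recall that $p(\mu-1)>p/(p-1)$. Applying Lemma \ref{integrate} once or twice to each term, we get
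\[
\|W^{-1/2}f_A\|+\|W^{-1}g_A\|\lesssim|m|^C .
\]
Proposition \ref{solve} now provides $v_A$, with $\|v_A\|\lesssim|m|^{C+1}$. The function $U_A$ defined by (\ref{Uv}) solves $LU_A=0$. It is holomorphic and of polynomial growth with values in $L^2_{\rm loc}$. By Proposition \ref{hypo}, the same is true with values in $C^\infty$. So $v_A$ is also holomorphic with values in $C^\infty$, which completes the induction.

\emph{Step 2: identification.} Let $m\in\mathcal D_{p,K}$ be real with $p(m-1)>2n$. We have $\EE|\sigma(z_j)-S(z_j)|=1-S(z_j)^2\le C_m(\sin\theta_j)^{m-1}$, and $|\sigma-S|\le2$. So H\"older's inequality gives
\[
|v_A^*|\le C_{m,n}\prod_{j\in A}(\sin\theta_j)^{(m-1)/n}.
\]
Since $p(m-1)/n>2\ge p/(p-1)$, Lemma \ref{integrate} shows that $v_A^*\in L^p(\nu_{|A|})$. By Lemma \ref{weak}, the $v_A^*$ solve (\ref{system}). Uniqueness in Proposition \ref{solve} and induction give $v_A=v_A^*$. Thus the function $U_{\{1,\dots,n\}}$ of Step 1 equals $U_{8/m}$ at such $m$.

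Any two of the sets $\mathcal D_{p,K}$ have a convex intersection that contains all large real numbers. So the functions constructed on them agree, and define one holomorphic function on the union $\mathcal D$ of all $\mathcal D_{p,K}$. Every real $m>1$ satisfies the conditions of this step when $p$ is large and $K$ is close to $4$. Hence this function equals $U_{8/m}$ for all real $m>1$.

\emph{Step 3: the domain.} We have $\omega=m+m^{-1}-2$. This maps $\{|m|>1\}$ conformally onto $\C\sem[-4,0]$. Suppose $|m|>1$ and $\Ree\omega>0$, that is, $\mu(1+|m|^{-2})>2$. Then $\mu>1$. To show that $m\in\mathcal D$, we need $p\ge2$ with
\[
(p-1)\mu^2-\frac{(p-2)^2}4\tau^2>p\mu .
\]
If $\mu>2$, take $p=2$. If $\mu=2$, take $p$ slightly larger than $2$. If $1<\mu<2$, take $p=2/(\mu-1)$. The inequality then becomes $(2-\mu)\tau^2<\mu(\mu-1)^2$, which is exactly the condition $\Ree\omega>0$.

Finally, fix $\eps>0$ and consider the $m$ with $|m|>1$ and $\Ree\omega\ge\eps$. Those with $\mu>2+\eps/2$ lie in $\mathcal D_{2,K}$, where $8/K=2+\eps/2$. The others satisfy $\mu/|m|^2\ge\eps/2$, and form a compact subset of $\mathcal D$. Since $|m|\le|\omega|+3$, the growth bound follows from Step 1.
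\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem \ref{Main-thm} (iii)]
Let $F$ be the extension from (ii), viewed as a function with values in $C^r$ of a compact set. By (i), $F(\omega_j)=\Psi_{2j+1}$. So (\ref{Newton}) is the Newton interpolation series of $F$ with nodes $\omega_j$. Note that $1<\omega_l\le2l$ and $\omega_l\sim2l$.

Fix real $\omega>0$ and $0<\eps<\min\{\omega,1\}$, so that $\|F(\zeta)\|\lesssim(1+|\zeta|)^C$ on $\{\Ree\zeta\ge\eps\}$. Choose $k_0>C+2$ with $\omega_{k_0}>\omega$. For $k>k_0$, the $k$-th term and the remainder after $k$ terms are, by the residue theorem,
\[
\frac1{2\pi i}\int\frac{F(\zeta)}{\zeta-\omega_k}\prod_{l<k}\frac{\omega-\omega_l}{\zeta-\omega_l}\,d\zeta
\qquad\text{and}\qquad
\frac1{2\pi i}\int\frac{F(\zeta)}{\zeta-\omega}\prod_{l\le k}\frac{\omega-\omega_l}{\zeta-\omega_l}\,d\zeta .
\]
Here the integrals are over the line $\Ree\zeta=\eps$, oriented downward. The first $k_0$ factors make the integrands absolutely integrable, and justify opening the contour onto this line. For $l>k_0$ and $\zeta$ on the line,
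\[
\Big|\frac{\omega-\omega_l}{\zeta-\omega_l}\Big|\le\frac{\omega_l-\omega}{\omega_l-\eps}\le1-\frac{\omega-\eps}{2l}.
\]
So the remainder is $O(k^{-(\omega-\eps)/2})$ and the $k$-th term is $O(k^{-1-(\omega-\eps)/2})$.
\end{proof}

\subsection{Green's Functions}

We now prove Corollary \ref{Cor-Green}. Define
\[
\mathsf S_\eps(z)=\eps^{d-2}\int_0^{2\pi}\mathbf 1\{\sigma(z)\ne\sigma(z+\eps e^{i\phi})\}\frac{d\phi}{2\pi},\qquad
\mathsf N_\eps(z)=\eps^{d-2}\mathbf 1\{\dist(z,\gamma)\le\eps\}.
\]
Then $0\le\mathsf S_\eps\le\mathsf N_\eps$. Since $\mathbf 1\{\sigma\ne\sigma'\}=(1-\sigma\sigma')/2$, we have $G_\eps(\uz)=\EE\prod_j\mathsf S_\eps(z_j)$. Let $G_t(z)=|Z_t'(z)|^{2-d}G(Z_t(z))$ for $z\in H_t$, and $G_t(z)=0$ otherwise. This is a nonnegative local martingale, so $\EE G_t(z)\le G(z)$.

We use three known facts.
\begin{enumerate}
\item[(a)] For $z_j$ in a compact subset of $\HH$ and small $\eps$, $\EE\prod_j\mathsf N_\eps(z_j)\lesssim\prod_{j\ge2}\min_{i<j}|z_j-z_i|^{d-2}$, which is integrable \cite[Theorem 1.1]{RZ1}. The left side tends to $G(\uz)$ \cite{RZ2}.
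\item[(b)] Almost surely there is a continuous increasing function $\Theta$ such that, for all $s<t$, $\eps^{d-2}$ times the area of the $\eps$-neighborhood of $\gamma[s,t]$ tends to $\Theta_t-\Theta_s$ \cite[Theorem 1.1]{LR}.
\item[(c)] Let $T_r$ be the first time that the conformal radius of $H_t$ at $z$ equals $r$. As $r\to0^+$, the measure $r^{d-2}\PP[T_r<\infty,\ \arg Z_{T_r}(z)\in d\theta]$ converges in total variation to $c_0G(z)\sin\theta\,d\theta$, with $c_0=c_0(\kappa)>0$. This is the convergence to equilibrium of the angle of two-sided radial SLE (cf.\ \cite{LW,LR}).
\end{enumerate}

\begin{Lemma}\label{one-point}
There is $c\in(0,1]$ such that for each $t\ge0$ and $z\in\HH$, on the event $z\in H_t$,
\[
\EE[\mathsf S_\eps(z)-c\,\mathsf N_\eps(z)\mid\F_t]\to0\qquad\text{as }\eps\to0^+.
\]
\end{Lemma}
\begin{proof}
First let $t=0$. Fix a large $R$ and let $T=T_{R\eps}$. If $T=\infty$, then $\mathsf S_\eps(z)=0$ by Koebe's $1/4$ theorem. If $T<\infty$, then $\eps|Z_T'(z)|=2\Imm Z_T(z)/R$, and the distortion theorem gives
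\[
Z_T(z+\eps e^{i\phi})=Z_T(z)+\eps Z_T'(z)e^{i\phi}(1+O(1/R)).
\]
Let $p_R(\theta)$ be the average over $\phi$ of $\PP[\sigma(e^{i\theta})\ne\sigma(e^{i\theta}+2R^{-1}e^{i\phi}\sin\theta)]$. By the domain Markov property, scaling and (\ref{cont}),
\[
\EE\,\mathsf S_\eps(z)=\eps^{d-2}\,\EE\big[\mathbf 1_{T<\infty}\big(p_R(\arg Z_T(z))+O(R^{2(d-2)})\big)\big].
\]
By (c), all limit points of $\EE\,\mathsf S_\eps(z)/G(z)$ lie within $O(R^{d-2})$ of a number that depends only on $R$ and $\kappa$. Letting $R\to\infty$ shows that $\EE\,\mathsf S_\eps(z)\to cG(z)$ for a constant $c\le1$.

To see that $c>0$, fix one large $R$ and use $\PP[\sigma(w)\ne\sigma(w')]\ge|S(w)-S(w')|/2$. When $\arg Z_T(z)\in[\frac\pi4,\frac{3\pi}4]$, the conditional probability of separation, averaged over $\phi$, is then bounded below. So (c) gives $c>0$.

By (\ref{cont}), the limit is unchanged if the points $z+\eps e^{i\phi}$ are moved by $o(\eps)$. The domain Markov property therefore gives $\EE[\mathsf S_\eps(z)\mid\F_t]\to cG_t(z)$ for $z\in H_t$. Likewise $\EE[\mathsf N_\eps(z)\mid\F_t]\to G_t(z)$.
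\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-Green}]
Let $f\in C_c(\HH)$ be real, with support $E$. By (a), $M_\eps=\int_E\mathsf N_\eps$ is bounded in every $L^q$, $q<\infty$, as $\eps\to0^+$. We claim that
\begin{equation}\label{L2}
\int f\,(\mathsf S_\eps-c\,\mathsf N_\eps)\to0\quad\text{in }L^2 .
\end{equation}
The argument follows the idea behind the Doob--Meyer characterization of the natural parametrization \cite{LS}.

Let $\tau_\eps(z)$ be the hitting time of the closed disc of radius $\eps$ about $z$, and put
\[
I(s,t)=\int f\,(\mathsf S_\eps-c\,\mathsf N_\eps)\,\mathbf 1\{s<\tau_\eps\le t\}.
\]
Then $|I(s,t)|\lesssim M_\eps$. Let $O_\eps(t)$ be $\eps^{d-2}$ times the area of the set of points of $E$ within distance $10\eps$ of both $\gamma[0,t]$ and $\gamma[t,\infty)$. By transience, inclusion--exclusion and (b), $O_\eps(t)\to0$ almost surely. Since $O_\eps(t)\lesssim M_{10\eps}$, it tends to $0$ in every $L^q$.

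Fix $s<t<\infty$. We make two observations. First, suppose $\gamma[t,\infty)$ avoids the $\eps$-disc about $z$, and $z'$ is in this disc. Then the increment of $\arg\frac{\gamma-z}{\gamma-z'}$ over $[t,\infty)$ is determined by $\gamma(t)$. So $\gamma[0,t]$ determines whether $\sigma(z)\ne\sigma(z')$. It follows that $I(s,t)$ differs from an $\F_t$-measurable variable by at most a constant times $O_\eps(t)$.

Second, $\EE[I(t,\infty)\mid\F_t]\to0$ in $L^1$. Indeed, the points within $10\eps$ of $\gamma[0,t]$ contribute at most a constant times $\EE O_\eps(t)$. Among the other points, those outside $H_t$ contribute nothing. For those in $H_t$, the conditional expectation of the integrand tends to $0$ by Lemma \ref{one-point}. It is $\lesssim G_t(z)$ by the one-point estimate and Koebe's theorem, so dominated convergence applies.

All these variables are bounded in every $L^q$. The two observations thus give $\EE[I(s,t)I(t,\infty)]\to0$. For a partition $0=t_0<\dots<t_J<t_{J+1}=\infty$, write $I_k=I(t_k,t_{k+1})$. We obtain
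\[
\EE[I(0,\infty)^2]=\sum_k\EE[I_k^2]+o(1)\lesssim\EE\big[M_\eps\max_k|I_k|\big]+o(1).
\]
By (b), $\limsup_\eps|I_k|\lesssim\Theta_{t_{k+1}}-\Theta_{t_k}$ for $k<J$. Also $I_J=0$ for small $\eps$ if $\gamma$ avoids a neighborhood of $E$ after time $t_J$. So $\limsup_\eps$ of the right side is arbitrarily small when $t_J$ is large and the mesh of $[0,t_J]$ is small. This proves (\ref{L2}).

By the moment bounds, (\ref{L2}) holds in every $L^q$. For $f_1,\dots,f_n\in C_c(\HH)$, H\"older's inequality and (a) now give
\[
\int G_\eps(\uz)\prod_jf_j(z_j)=\EE\prod_j\int f_j\mathsf S_\eps=c^n\,\EE\prod_j\int f_j\mathsf N_\eps+o(1)\to c^n\int G(\uz)\prod_jf_j(z_j).
\]
The measures $G_\eps$ are nonnegative and locally uniformly finite. So the convergence extends from products to all of $C_c(\HH^n)$.
\end{proof}

\end{document}
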